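\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Ha}{\mathcal H}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}

\begin{document}
\title{Exceptional families of smooth surfaces when $p=1$
\footnote{{\bf 2020 Mathematics Subject Classification}: 31B15, 28A78, 46E35.
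\hfill\break {\it Keywords\,}: modulus of a family of surfaces, Hausdorff measure, orthogonal projection, self-similar set, Sobolev function}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the sets $E\subset\R^n$ for which the $k$-dimensional surfaces meeting $E$ have zero $1$-modulus. For $p>1$ the corresponding sets were described by Fuglede, and they do not depend on the smoothness of the surfaces. We show that for $p=1$, Borel sets and $C^1$ surfaces, the exact condition is $\Ha^{n-k}(E)=0$. This becomes false as soon as any modulus of continuity is imposed on the tangent planes. As an application we describe the behavior of $W^{1,1}$ functions along smooth curves.
\end{abstract}

\section{Introduction}

A family of $k$-dimensional surfaces in $\R^n$, $1\le k\le n-1$, is called \emph{$p$-exceptional} if some nonnegative $g\in L^p(\R^n)$ has infinite integral over each of them. This is the same as having zero $p$-modulus. The notion is due to Fuglede \cite{Fug}, who also took up the problem of deciding for which sets $E$ the Lipschitz surfaces meeting $E$ are $p$-exceptional. For $1<p\le n/k$ he showed in \cite[Section II.3]{Fug} that this happens precisely when the Riesz potential of order $k$ of some nonnegative $L^p$ function is infinite on $E$ without being identically infinite. The necessity of this condition can be tested on planes, and so the smoothness of the surfaces plays no role.

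For $p=1$ the condition is no longer sufficient. It is satisfied by an $(n-k)$-dimensional disk, although by Fubini's theorem the planes crossing the disk orthogonally are not $1$-exceptional. For rectifiable curves the right condition is known to be $\Ha^{n-1}(E)=0$, since this describes the sets of zero $1$-capacity; see \cite{Fle,FZ} and \cite[Proposition 1.48]{BB}. A quantitative form involving the $AM$-modulus is given in \cite{HMM}, and relations between Hausdorff measures and families of higher-dimensional currents are studied in \cite{RW}. For smooth surfaces, however, we know of no published characterization at $p=1$ in any dimension. We give one for $C^1$ surfaces; the terminology is explained in Section \ref{sec:notation}.

\begin{theorem}\label{thm:C1}
For a Borel set $E\subset\R^n$, the following are equivalent:
\begin{enumerate}[{\rm (i)}]
\item $\Ha^{n-k}(E)=0$;
\item the $k$-dimensional Lipschitz surfaces meeting $E$ are $1$-exceptional;
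\item the $k$-dimensional $C^1$ surfaces meeting $E$ are $1$-exceptional.
\end{enumerate}
\end{theorem}

Our second result says that $C^1$ is the exact limit of smoothness for which this holds. It also shows that the sets where the phenomenon occurs cannot be much larger.

\begin{theorem}\label{thm:omega}
\begin{enumerate}[{\rm (a)}]
\item There is a compact set $E\subset\R^n$ with $0<\Ha^{n-k}(E)<\infty$ such that for every modulus of continuity $\omega$, the $k$-dimensional $C^{1,\omega}$ surfaces meeting $E$ are $1$-exceptional.
\item If a Borel set $E\subset\R^n$ is not $\sigma$-finite with respect to $\Ha^{n-k}$, then for some $\omega$ the $k$-dimensional $C^{1,\omega}$ surfaces meeting $E$ are not $1$-exceptional.
\end{enumerate}
\end{theorem}

Taking $\omega(t)=1/\log(e+1/t)$ in (a), we get one integrable function whose integral is infinite over every plane, every $C^2$ surface, and every $C^{1,\alpha}$ surface meeting $E$. Yet its integral over some $C^1$ surface meeting $E$ is finite.

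The difficulty in Theorem \ref{thm:C1} is that all projections of $E$ onto $(n-k)$-planes may be null, so that Fubini's theorem gives nothing. After collecting some tools in Section \ref{sec:prelim}, we build in Section \ref{sec:C1} a surface that approaches a point of $E$ through open sets $\Om_0\supset\Om_1\supset\dots$. Its $a$th piece lies in $\Om_a$ and is bent so as to miss $\Om_{a+2}$. Thus each part of $g$ enters the estimates at most twice. Theorem \ref{thm:omega} is proved in Section \ref{sec:omega}, where we also settle the $C^{1,\omega}$ problem for self-similar sets of dimension $n-k$ satisfying the open set condition. Section \ref{sec:sobolev} contains the application to Sobolev functions.

\section{Notation and definitions}\label{sec:notation}

Here we fix our conventions and state the classical results that we need.

We always have $1\le k\le n-1$ and $m:=n-k$. Points of $\R^n=\R^k\times\R^m$ are written $x=(z_x,w_x)$. Balls $B(x,r)$ are open and Euclidean, $|\cdot|_\infty$ is the maximum norm, and $|A|$ is the Lebesgue measure of a set $A$ in the relevant dimension. The letter $C$ denotes constants that may change from line to line.

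For a map $\varphi$ from a subset of $\R^k$ into $\R^m$, we let $\Gamma\varphi(z):=(z,\varphi(z))$, and $\Lip\varphi$ denotes the largest of the Lipschitz constants of the \emph{components} $\varphi_l$. If $\Lip\varphi\le1$, then $\Gamma\varphi$ is $n$-Lipschitz. For an $m\times k$ matrix $V$ we let
\[
\pi_V(z,w):=w-Vz.
\]
The fibers of $\pi_V$ are the $k$-planes of slope $V$.

A \emph{Lipschitz surface} is a nonempty set $S\subset\R^n$ in which every point has a relative neighborhood that is a bi-Lipschitz image of an open subset of $\R^k$. A \emph{$C^1$ surface} is a nonempty set that near each of its points coincides, after a rigid motion, with the graph of a $C^1$ map $\varphi$ defined on a ball of $\R^k$. A \emph{modulus of continuity} is a continuous nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. If each of the maps $\varphi$ can be taken to satisfy
\[
|D\varphi(z)-D\varphi(z')|\le C_\varphi\,\omega(|z-z'|),
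\]
we speak of a \emph{$C^{1,\omega}$ surface}. A family of surfaces is \emph{$1$-exceptional} if there is an integrable Borel function $g\colon\R^n\to[0,\infty]$ with $\int_Sg\,d\Ha^k=\infty$ for every $S$ in the family.

Functions are defined at every point. By the Vitali--Carath\'eodory theorem, a nonnegative integrable function has a lower semicontinuous majorant with arbitrarily close integral.

If $E$ is a Borel set with $\Ha^m(E)>0$, Frostman's lemma \cite[Theorem 8.8]{Mat} gives a nonzero finite measure $\mu$ with compact support in $E$ such that
\begin{equation}\label{eq:frostman}
\mu(B(x,r))\le\theta(r)r^m\quad\text{for all }x\in\R^n,\ 0<r\le2,
\end{equation}
with $\theta\equiv1$. Suppose that $E$ is not $\sigma$-finite with respect to $\Ha^m$. Then neither is some compact subset of $E$ \cite{Dav}, and this subset has positive Hausdorff measure for a gauge that is $o(r^m)$ \cite{Bes,Rog}. By \cite[Lemma 3.1.1]{BP}, we can then have \eqref{eq:frostman} with a positive nondecreasing $\theta$ satisfying $\theta(r)\to0$ as $r\to0$.

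\begin{theorem}[Meyers and Ziemer \cite{MZ}]\label{thm:MZ}
If a Radon measure $\nu$ on $\R^{1+m}$ satisfies $\nu(B(q,s))\le s^m$ for all balls, then $\int|u|\,d\nu\le C(m)\int|\nabla u|\,dq$ for all $u\in C_c^\infty(\R^{1+m})$.
\end{theorem}

\begin{theorem}[{Lov\'asz local lemma, \cite{EL} and \cite[Corollary 5.1.2]{AS}}]\label{thm:LLL}
Consider finitely many events of probability at most $p$, each of which is independent of the collection of all but at most $D\ge 1$ of the others. If $ep(D+1)\le1$, then with positive probability none of them occurs.
\end{theorem}

We use Whitney-type coverings in the following form. Let $\rho$ be a positive $\frac1{10}$-Lipschitz function on a subset $U$ of a Euclidean space, and let $z_0\in U$. Take a maximal family of disjoint balls $B(z_j,\rho(z_j))$, $z_j\in U$, that includes the one centered at $z_0$. This family is countable, and the balls $B(z_j,3\rho(z_j))$ cover $U$. We call $\{z_j\}$ a \emph{$\rho$-net}.

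For a bounded open set $\Om\subset\R^n$ let $d_\Om(p):=\dist(p,\R^n\setminus\Om)$. For $p\in\Om$ and a Borel function $f\ge0$, let
\[
B_\Om(p):=B(p,d_\Om(p)/2),\qquad \mathcal A_\Om f(p):=d_\Om(p)^{-n}\int_{B_\Om(p)}f\,dx.
\]
For $q\in\Om$, the set $\{p:q\in B_\Om(p)\}$ lies between $B(q,d_\Om(q)/3)$ and $B(q,d_\Om(q))$, and on it $d_\Om$ is comparable to $d_\Om(q)$. Hence Fubini's theorem gives
\begin{equation}\label{eq:average}
C(n)^{-1}\int_\Om f\,dx\le\int_\Om\mathcal A_\Om f\,dx\le C(n)\int_\Om f\,dx.
\end{equation}

\section{Preliminary results}\label{sec:prelim}

The three lemmas of this section are independent of each other. The first concerns curves confined to a cone; extremal functions of a similar kind are used in \cite{ACP}.

\begin{lemma}\label{lem:curves}
Let $0<\eps\le1$, and let $h\ge0$ be lower semicontinuous and integrable on $\R\times\R^m$, with bounded support. Let $u(q)$ be the minimum of $\int_\R h(t,\gamma(t))\,dt$ over all $\eps$-Lipschitz maps $\gamma\colon\R\to\R^m$ whose graph contains $q$. If $\nu$ is absolutely continuous and $\nu(B(q,s))\le s^m$ for all balls, then
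\[
\int u\,d\nu\le C(m)\eps^{-1}\|h\|_{L^1}.
\]
\end{lemma}

\begin{proof}
Write $u=u_++u_-$, where $u_\pm(t,v)$ are the corresponding minima over $[t,\infty)$ and $(-\infty,t]$. By the Arzel\`a--Ascoli theorem and Fatou's lemma, the minima are attained and are lower semicontinuous. By symmetry it is enough to treat $u_+$.

Consider vectors $e=(1,v')$ with $|v'|\le\eps$. When $|q|$ is large, one of the rays $\{q+se:s\ge0\}$ misses $\spt h$, so $u_+$ has bounded support. Also $u_+(t,v)\le\int_\R h(s,v)\,ds$, so $u_+$ is integrable. For $s>0$ and almost every $q$ we have
\[
u_+(q)-u_+(q+se)\le\int_0^sh(q+\tau e)\,d\tau.
\]
The left-hand side has integral zero, and hence its $L^1$ norm is at most $2s\|h\|_{L^1}$. Thus every mollification $\tilde u$ of $u_+$ satisfies $\|\partial_e\tilde u\|_{L^1}\le2\|h\|_{L^1}$ for all such $e$. It follows that $\|\nabla\tilde u\|_{L^1}\le C\eps^{-1}\|h\|_{L^1}$. The mollifications converge to $u_+$ at $\nu$-almost every point, so Theorem \ref{thm:MZ} and Fatou's lemma give the claim.
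\end{proof}

Next we show how to smooth a Lipschitz graph that is flat at one point. Consider positive numbers $R_j,\delta_j,s_j$, $j\in\N$, with
\[
R_{j+1}\le R_j/2,\qquad\delta_{j+1}<\delta_j\le2^{-j}R_j,\qquad 1\ge s_j\to0.
\]
For a Borel function $g\ge0$, let $M_\tau g(z,w)$ be the mean value of $g(z,\cdot)$ over $B(w,\tau)$, and let
\begin{equation}\label{eq:Gj}
G_j:=M_{\delta_j}g+M_{\delta_{j+1}}g+\frac1{\delta_j-\delta_{j+1}}\int_{\delta_{j+1}}^{\delta_j}M_\tau g\,d\tau.
\end{equation}
Note that $\|G_j\|_{L^1}=3\|g\|_{L^1}$.

\begin{lemma}\label{lem:smoothing}
There is a modulus of continuity $\omega$, depending only on $n$ and the three sequences, with the following property. Suppose that $\psi\colon B(z_0,2R_J)\to\R^m$ satisfies $\Lip\psi\le s_j$ in $B(z_0,2R_j)$ for all $j\ge J$, and that
\[
\sum_{j\ge J}\int_{\Delta_j}G_j\circ\Gamma\psi\,dz<\infty,\qquad\text{where }\Delta_j:=B(z_0,R_j)\setminus B(z_0,R_{j+1}).
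\]
Then $\Gamma\psi(z_0)$ lies on a $C^{1,\omega}$ surface $S$ with $\int_Sg\,d\Ha^k<\infty$.
\end{lemma}

\begin{proof}
Let $z_0=0$. For $t\in[R_j/2,3R_j/4]$, define $\tau$ on $\Delta_j$ to be $\delta_{j+1}$ where $|z|\le t$, to be $\delta_j$ where $|z|\ge t+R_j/4$, and to be affine in $|z|$ in between. Fix $z$ and let $t$ be uniformly distributed. The law of $\tau(z)$ is then at most the sum of the unit masses at $\delta_j$ and $\delta_{j+1}$ and the uniform distribution between them. Hence we can choose $t$ for each $j$ so that
\begin{equation}\label{eq:tau}
\int_{\Delta_j}M_{\tau(z)}g(\Gamma\psi(z))\,dz\le\int_{\Delta_j}G_j\circ\Gamma\psi\,dz.
\end{equation}
Set $\tau(0):=0$, and $\tau:=\delta_J$ outside $B(0,R_J)$. Then $\tau$ is $2$-Lipschitz, and it is $2^{3-j}$-Lipschitz in $B(0,2R_j)$.

Fix a smooth positive function $\varrho$ on $B(0,R_1)\setminus\{0\}$, depending only on $n$ and the sequences, with $|\nabla\varrho|\le1$ and $\varrho(z)\le\min\{|z|/2,\delta_{j+1}/(8n)\}$ on $\Delta_j$. With a standard mollifier $\zeta$, let
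\[
\tilde\psi(z):=\int\psi(z+\varrho(z)y)\zeta(y)\,dy,
\]
and define $\tilde\tau$ in the same way. Then $|\tilde\psi-\psi|\le\tau/8$ and $|\tilde\tau-\tau|\le\tau/8$.

For $v\in B(0,1/2)\subset\R^m$, let $\psi_v:=\tilde\psi+\tilde\tau v$ and $\psi_v(0):=\psi(0)$. On $\Delta_j$ we have $|D\psi_v|\le C(s_j+2^{-j})$, and $|D^2\psi_v|$ is bounded in terms of $n$, $j$ and $\varrho$. Thus $\psi_v$ is $C^1$ in $B(0,R_J)$, and $D\psi_v$ has a modulus of continuity that depends only on $n$ and the sequences.

As $v$ varies, $\psi_v(z)$ runs uniformly over a ball of radius at least $\tau(z)/4$ contained in $B(\psi(z),\tau(z))$. So the mean value of $g(\Gamma\psi_v(z))$ is at most $4^mM_{\tau(z)}g(\Gamma\psi(z))$. By \eqref{eq:tau}, the graph of some $\psi_v$ is the required surface.
\end{proof}

The last lemma is a simple instance of the duality between modulus and measures on families of measures, for which see \cite{ADS,HKMM}. Let $D\subset\R^k$ be compact and let $X$ be a compact family of continuous maps $D\to\R^n$. We call $X$ \emph{negligible} if for every $M$ there is a nonnegative $g\in C_c(\R^n)$ with $\|g\|_{L^1}\le1$ and $\int_Dg\circ\Phi\,dz\ge M$ for all $\Phi\in X$.

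\begin{lemma}\label{lem:duality}
If $X$ is not negligible, then there are $M<\infty$ and a probability measure $\mathbf P$ on $X$ such that
\begin{equation}\label{eq:plan}
\int_X\int_Dg\circ\Phi\,dz\,d\mathbf P(\Phi)\le M\|g\|_{L^1}\quad\text{for all nonnegative }g\in C_c(\R^n).
\end{equation}
\end{lemma}

\begin{proof}
The functions $\Phi\mapsto\int_Dg\circ\Phi\,dz$, with $0\le g\in C_c(\R^n)$ and $\|g\|_{L^1}\le1$, form a convex subset of $C(X)$. For some $M$ it is disjoint from the open convex set $\{f:\min f>M\}$. The Hahn--Banach theorem gives a nonzero functional whose values on the first set do not exceed its values on the second. It is bounded below on the second set, and hence positive. Normalizing it gives $\mathbf P$.
\end{proof}

\section{Surfaces of class $C^1$}\label{sec:C1}

We now carry out the construction behind Theorem \ref{thm:C1}, beginning with the choice of some constants.

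Given unit vectors $e_1,\dots,e_m\in\R^k$, the sets $\{\xi:|e_l\cdot\xi|<t\}$ do not cover the unit sphere if $t=t(n)$ is small. Hence there is $c=c(n)\in(0,1/10)$ such that we can always find a unit vector $\xi$ with
\begin{equation}\label{eq:xi}
|e_l-(e_l\cdot\xi)\xi|\le1-5c,\qquad l=1,\dots,m.
\end{equation}
Fix a finite symmetric set $\mathcal E$ of unit vectors in $\R^k$ for which the norm $\|z\|:=\max_{e\in\mathcal E}e\cdot z$ satisfies $\|z\|\ge(1-c)|z|$. Let $\mathcal V$ be the finite set of $m\times k$ matrices with rows in $\mathcal E$. Put
\[
\lambda:=\frac c{100},\qquad\alpha:=\frac c{1000n},\qquad\beta:=\frac{c\alpha}{100}.
\]

\begin{definition}
Let $\Om\subset\R^n$ be bounded and open, let $0<\sigma\le1$, and let $\eta>0$. An open set $F\subset\Om$ is \emph{$(\sigma,\eta)$-transparent} in $\Om$ if
\[
|\pi_{\sigma V}(F\cap B_\Om(p))|\le\eta\,d_\Om(p)^m\quad\text{for all }p\in\Om,\ V\in\mathcal V.
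\]
For $x\in\Om$ we let
\[
P_\Om(x):=\{z:\|z-z_x\|\le\beta d_\Om(x)\},\qquad Q_{\Om,\sigma}(x):=B(w_x,\lambda\sigma\beta d_\Om(x)).
\]
A \emph{large} subset of $Q_{\Om,\sigma}(x)$ is a compact subset having at least half of its measure.
\end{definition}

First we produce a transparent set by a stopping argument of Calder\'on--Zygmund type.

\begin{lemma}\label{lem:stopping}
There is $\eta_1=\eta_1(n)>0$ such that the following holds for $0<\eta\le\eta_1$ and $0<\sigma\le1$. Let $\Om$ be bounded and open, and let $d:=d_\Om$. Let $\mu$ be a finite measure concentrated on $\Om$, with $\mu(B(p,r))\le r^m$ whenever $r\le2\sup d$, and with $|\pi_{\sigma V}(\spt\mu)|=0$ for all $V\in\mathcal V$.

Then there is a $(\sigma,\eta)$-transparent set $\Om'$ in $\Om$ such that, with $d':=d_{\Om'}$,
\[
\mu(\Om\setminus\Om')=0,\qquad|\Om'|\le|\Om|/2,\qquad d'\le\lambda d.
\]
Moreover, there is a Borel map $V\colon\Om'\to\mathcal V$ such that for all $x\in\Om'$ and $s\ge d'(x)$,
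\begin{equation}\label{eq:good direction}
\mu\big(\{y\in B(x,d(x)/4):|\pi_{\sigma V(x)}(y-x)|<s\}\big)\le C(n)\eta^{-1}s^m.
\end{equation}
\end{lemma}

\begin{proof}
Given $M>0$, let $\Om'$ consist of those $p\in\Om$ for which every $V\in\mathcal V$ admits $s>0$ with
\[
\mu\big(\{y\in B_\Om(p):|\pi_{\sigma V}(y-p)|<s\}\big)>Ms^m.
\]
The left-hand side is lower semicontinuous in $p$, so $\Om'$ is open. For each ball $B$ with rational center and radius, the image of $\mu|_B$ under $\pi_{\sigma V}$ is singular. Hence it has infinite density almost everywhere with respect to itself. Choosing $B$ with $p\in B\subset B_\Om(p)$, we see that $\mu(\Om\setminus\Om')=0$.

If $p\in B_\Om(p_0)$, then $B_\Om(p)\subset B(p_0,2d(p_0))$, and the latter ball has $\mu$-measure at most $(2d(p_0))^m$. Apply the Hardy--Littlewood weak type inequality to the image of $\mu|_{B(p_0,2d(p_0))}$. It gives
\[
|\pi_{\sigma V}(\Om'\cap B_\Om(p_0))|\le C(n)M^{-1}d(p_0)^m.
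\]
With $M:=C(n)/\eta$, the set $\Om'$ is therefore $(\sigma,\eta)$-transparent.

By Fubini's theorem, transparency implies $\mathcal A_\Om\chi_{\Om'}\le C\eta$, and so $|\Om'|\le C\eta|\Om|$ by \eqref{eq:average}. For $p\in\Om'$, the set $\pi_{\sigma V}(\Om'\cap B_\Om(p))$ contains a ball of radius $\min\{d'(p),d(p)/2\}$. So this radius is at most $C\eta^{1/m}d(p)$. If $\eta_1$ is small, we get $|\Om'|\le|\Om|/2$ and $d'\le\lambda d$.

Finally let $x\in\Om'$, and take $p\notin\Om'$ with $|p-x|=d'(x)$. Then $p\in\Om$ and $B(x,d(x)/4)\subset B_\Om(p)$. For some $V$, the defining inequality fails at $p$ for all $s$. Since $|\pi_{\sigma V}(p-x)|\le Cd'(x)$, this $V$ satisfies \eqref{eq:good direction}. For a given $V$, the validity of \eqref{eq:good direction} can be tested with rational $s>d'(x)$, so it is a Borel condition on $x$. We let $V(x)$ be the first matrix that works.
\end{proof}

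The next lemma provides a surface leading from the scale $d(x)$ down to the scale $d'(x)$. Its slope is smaller by a definite amount than that of the planes in \eqref{eq:good direction}, and this leaves room for bending it afterwards.

\begin{lemma}\label{lem:approach}
In the situation of Lemma \ref{lem:stopping}, let $f\ge0$ be an integrable Borel function and let $\eps>0$. There is a Borel function $\kappa\colon\Om'\to[0,\infty]$ with
\[
\int_{\Om'}\kappa\,d\mu\le C(n,\sigma,\eta)\int_\Om f\,dx+\eps
\]
and with the following property. If $\kappa(x)<\infty$, then there is a large set $H\subset Q_{\Om,\sigma}(x)$ such that for each $b\in H$, some map $\varphi\colon P_\Om(x)\to\R^m$ satisfies $\varphi=b$ on $\partial P_\Om(x)$ and
\[
\Lip\varphi\le(1-4c)\sigma,\qquad|\varphi(z_x)-w_x|\le\tfrac12\sigma\beta d'(x),\qquad\int_{P_\Om(x)}f\circ\Gamma\varphi\,dz\le\kappa(x).
\]
\end{lemma}

\begin{proof}
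Constants in this proof depend on $n,\sigma,\eta$. Take a $(\lambda\sigma\beta d/3)$-net in $\Om$. The balls $B_\Om(y)$ centered at its points have overlap at most $C$. Partition $\Om'$ into Borel sets $X$ such that $V(\cdot)$ is constant on $X$ and $X\subset B(y,\lambda\sigma\beta d(y))$ for a point $y$ of the net. We use each $y$ at most $\#\mathcal V$ times. It is enough to define $\kappa$ on one such $X$ so that $\int_X\kappa\,d\mu$ exceeds $C\int_{B_\Om(y)}f\,dx$ by arbitrarily little.

Translate so that $y=0$, and let $R:=\beta d(y)$ and $Q:=B(0,3\lambda\sigma R)\subset\R^m$. For $x\in X$ we have $|x|<\lambda\sigma R$, $X\subset B(x,d(x)/4)$, and
\[
B(0,R/2)\subset P_\Om(x)\subset B(0,2R),\qquad Q_{\Om,\sigma}(x)\subset Q,\qquad|Q|\le C|Q_{\Om,\sigma}(x)|.
\]
Let $V$ be the value of $V(\cdot)$ on $X$. Choose $\xi$ by applying \eqref{eq:xi} to the rows of $V$, and let $V'z:=Vz-(\xi\cdot z)V\xi$. The rows of $V'$ have length at most $1-5c$.

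\emph{A measure on $\R^{1+m}$.} Define
\[
\Pi(z,w):=(\xi\cdot z,\,w-\sigma V'z),
\]
so that $|\pi_{\sigma V}p|\le C|\Pi p|$ for all $p$. For $x\in X$, let $s(x):=\sigma\beta d'(x)/4$, and let $\nu_x$ be the uniform probability measure on $B(\Pi x,s(x))$. The measure $\nu:=\int_X\nu_x\,d\mu(x)$ is absolutely continuous. We claim that
\begin{equation}\label{eq:nu}
\nu(B(q,s))\le Cs^m\quad\text{for all balls.}
\end{equation}
Divide the points $x\in X$ with $\nu_x(B(q,s))>0$ into the set $X_0$ where $s(x)\le s$ and the sets $X_j$, $j\ge1$, where $2^{j-1}s<s(x)\le2^js$. If $x,x'\in X_j$, then $|\Pi x-\Pi x'|\le2^{j+2}s$ and $d'(x)\le C2^js$. So $\mu(X_j)\le C(2^js)^m$ by \eqref{eq:good direction}. For $x\in X_j$ we also have $\nu_x(B(q,s))\le2^{(1-j)(m+1)}$. Summing over $j$ gives \eqref{eq:nu}.

\emph{A weight on $\R^{1+m}$.} Let
\[
T(z):=\min\{|z|,(R/2-|z|)_+\}\frac z{|z|},\qquad\chi(z):=\min\{1,(2-4|z|/R)_+\},
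\]
with $T(0):=0$. The map $T$ is $1$-Lipschitz. On $B(0,R/4)$ we have $T(z)=z$ and $\chi=1$, and both $T$ and $\chi$ vanish outside $B(0,R/2)$. Put
\[
\Theta(z,v,b):=\sigma V'T(z)+\chi(z)v+(1-\chi(z))b.
\]
For $|v|_\infty\le R$ let
\[
h(t,v):=\frac1{|Q|}\int_Q\int_{\{|z|<2R,\ \xi\cdot z=t\}}f(z,\Theta(z,v,b))\,d\Ha^{k-1}(z)\,db,
\]
and let $h:=0$ elsewhere. Here $f$ is only evaluated in $B(0,4nR)\subset B_\Om(y)$. To estimate $\|h\|_{L^1}$, integrate first in $v$ when $\chi(z)\ge1/2$, and first in $b$ otherwise. This gives $\|h\|_{L^1}\le C\int_{B_\Om(y)}f\,dx$.

Replace $h$ by a lower semicontinuous majorant with bounded support and almost the same integral. Let $u$ be the function of Lemma \ref{lem:curves} for $\lambda\sigma$-Lipschitz curves. Define $\kappa(x):=C_0\int u\,d\nu_x$, where the constant $C_0$ is chosen below. The required bound for $\int_X\kappa\,d\mu$ follows from \eqref{eq:nu} and Lemma \ref{lem:curves}.

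\emph{The surfaces.} Suppose that $\kappa(x)<\infty$. Then there is a $\lambda\sigma$-Lipschitz map $\gamma$ whose graph meets $B(\Pi x,s(x))$ and for which $\int h(t,\gamma(t))\,dt\le\kappa(x)/C_0$. Since $s(x)\le\lambda\sigma R$, we have $|\gamma|_\infty\le6\lambda\sigma R$ on $[-2R,2R]$. For $b\in Q$ let
\[
\varphi_b(z):=\Theta(z,\gamma(\xi\cdot z),b),\qquad|z|<2R.
\]
Then $\varphi_b=b$ on $\partial P_\Om(x)$, and $|\varphi_b(z_x)-w_x|\le2s(x)$. Moreover,
\[
\Lip\varphi_b\le(1-5c)\sigma+\lambda\sigma+\frac4R\cdot9\lambda\sigma R\le(1-4c)\sigma.
\]
The mean value of $\int_{B(0,2R)}f\circ\Gamma\varphi_b\,dz$ over $b\in Q$ is at most $\kappa(x)/C_0$. If $C_0$ is large enough, this integral is therefore at most $\kappa(x)$ for $b$ in three quarters of $Q_{\Om,\sigma}(x)$. We take for $H$ a large compact set of such $b$.
\end{proof}

Now we bend a surface around a transparent set. For this we use McShane's extension formula \cite{McS} with random data.

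\begin{lemma}\label{lem:bending}
For $0<\sigma\le1$ there is $\eta_0=\eta_0(n,\sigma)>0$ with the following property. Let $F$ be $(\sigma,\eta_0)$-transparent in $\Om$. Let $g\ge0$ be lower semicontinuous and integrable, and define
\[
\hat g:=\mathcal A_\Om(g\chi_{\Om\setminus F})\ \text{ in }\Om,\qquad\hat g:=g\ \text{ outside }\Om.
\]
Let $x\in\Om$ and let $H\subset Q_{\Om,\sigma}(x)$ be large. Let $P\subset\R^k$ be a compact convex set containing $z_x$, and let $\varphi\colon P\to\R^m$ satisfy
\[
\Lip\varphi\le(1-3c)\sigma,\qquad\Gamma\varphi(\partial P)\cap\Om=\emptyset,\qquad|\varphi(z_x)-w_x|\le\sigma\beta d_\Om(x).
\]
Then $P_\Om(x)$ lies in the interior of $P$, and there is a map $\psi\colon P\to\R^m$ such that
\begin{enumerate}[{\rm (1)}]
\item $\Lip\psi\le\sigma$, and $\psi=\varphi$ on $\partial P$;
\item $\psi$ is constant on $\partial P_\Om(x)$, with value in $H$;
\item the graph of $\psi$ does not meet $F$;
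\item $\int_Pg\circ\Gamma\psi\,dz\le C(n,\sigma)\int_P\hat g\circ\Gamma\varphi\,dz$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\rho:=\alpha\,d_\Om\circ\Gamma\varphi$ is $(c/1000)$-Lipschitz on $P$ and vanishes on $\partial P$. Let $U:=\{\rho>0\}$ and $Z:=P\setminus U$. For $z\in U$ we have $B(z,1000\rho(z)/c)\subset U$. Take a $\rho$-net $\{z_j\}_{j\ge0}$ in $U$ with $z_0=z_x$, and write
\[
\rho_j:=\rho(z_j),\qquad B_j:=B(z_j,3\rho_j),\qquad p_j:=\Gamma\varphi(z_j),\qquad d_j:=d_\Om(p_j)=\rho_j/\alpha.
\]
Since $|p_0-x|\le\beta d_\Om(x)$, the number $r:=\beta d_\Om(x)$ satisfies $c\rho_0/200\le r\le c\rho_0/50$.

\emph{A random map.} Let $K_j:=\{w:|w-\varphi(z_j)|_\infty\le c\sigma\rho_j/4\}$ and $\mathbf 1:=(1,\dots,1)$. The set $H-\sigma r\mathbf 1$ is contained in $K_0$ and has measure at least $|K_0|/C(n)$. Choose points $h(z_j)$ independently, with $h(z_0)$ uniform in $H-\sigma r\mathbf 1$ and $h(z_j)$ uniform in $K_j$ for $j\ge1$. Let $h:=\varphi$ on $Z$, and let $Y:=Z\cup\{z_j\}$. Define the components of $\psi$ by
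\[
\psi_l(z):=\inf_{y\in Y}\Psi_{y,l}(z),\qquad\Psi_{y,l}(z):=h_l(y)+\sigma\|z-y\|.
\]
We have $\sigma\|z-y\|-|\varphi_l(z)-\varphi_l(y)|\ge2c\sigma|z-y|$ and $\rho(y)\le\rho(z)+|z-y|$. Hence
\begin{equation}\label{eq:pyramid}
c\sigma\Big(|z-y|-\frac{\rho(z)}4\Big)\le\Psi_{y,l}(z)-\varphi_l(z)\le2\sigma|z-y|+\frac{c\sigma\rho(y)}4.
\end{equation}
Thus $\psi$ is finite and equals $\varphi$ on $Z$, and (1) holds.

If $\|z-z_0\|\le r$, then $|z-z_0|\le c\rho_0/25$, and so $z\in U$. For such $z$, the right-hand side of \eqref{eq:pyramid} is less than $c\sigma\rho_0/2$ when $y=z_0$. Every other $y\in Y$ has $|y-z_0|\ge\rho_0$, and then the left-hand side is greater than $c\sigma\rho_0/2$. So $\psi=h(z_0)+\sigma r\mathbf 1\in H$ on $\partial P_\Om(x)$, which is (2).

\emph{The local structure of $\psi$.} Taking $y=z_i$ in the upper bound of \eqref{eq:pyramid}, we get $|\psi-\varphi|_\infty\le7\sigma\rho_i$ on $B_i$. Consequently
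\[
\Gamma\psi(B_i)\subset B(p_i,10n\rho_i)\subset B(p_i,d_i/10).
\]
By the lower bound, the points $y$ outside $B(z_i,10\rho_i/c)$ do not affect the infimum on $B_i$. In the ball $B(z_i,10\rho_i/c)$ we have $|\rho-\rho_i|\le\rho_i/100$. Therefore $\psi|_{B_i}$ is determined by the variables $h(z_j)$ with
\[
j\in J_i:=\{j:|z_j-z_i|<10\rho_i/c\}.
\]
By the disjointness in the definition of a net, each $J_i$ has at most $C(n)$ elements, and each $j$ belongs to at most $C(n)$ of these sets.

It follows that $\Gamma\psi(B_i)$ is contained in the union of at most $C(n)$ random planes $\{\pi_{\sigma V}=\tau\}$. They are indexed by $V\in\mathcal V$, with rows $e_l$, and by $j_1,\dots,j_m\in J_i$, and they are given by
\[
\tau_l=h_l(z_{j_l})-\sigma e_l\cdot z_{j_l}.
\]
The joint law of $(h(z_j))_{j\in J_i}$ is at most $C(n)$ times the uniform distribution on $\prod_{j\in J_i}K_j$, under which all coordinates are independent. So each of the vectors $\tau$ has density at most $C(n,\sigma)d_i^{-m}$.

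Let $W_i:=B(p_i,d_i/10)\setminus F$ and $I_i:=\int_{W_i}g\,dx$. By the density bound and transparency, $\Gamma\psi(B_i)$ meets $F$ with probability at most $C\eta_0$. By the density bound and Fubini's theorem, the expectation of $\int_{B_i}(g\chi_{W_i})\circ\Gamma\psi\,dz$ is at most $Cd_i^{-m}I_i$.

\emph{The choice of $h$.} Markov's inequality now shows that the condition
\begin{equation}\label{eq:good event}
\Gamma\psi(B_i)\cap F=\emptyset\quad\text{and}\quad\int_{B_i}g\circ\Gamma\psi\,dz\le\eta_0^{-1}d_i^{-m}I_i
\end{equation}
fails with probability at most $C_1\eta_0$, where $C_1=C_1(n,\sigma)$ does not depend on $\eta_0$. Each of these events shares variables with at most $C(n)$ others. If $\eta_0$ is small, Theorem \ref{thm:LLL} shows that any finitely many of the conditions \eqref{eq:good event} can be satisfied together. Since $F$ is open and $g$ is lower semicontinuous, each condition defines a closed subset of the compact space $(H-\sigma r\mathbf 1)\times\prod_{j\ge1}K_j$. Hence some choice of $h$ satisfies all of them. As the balls $B_i$ cover $U$, this gives (3).

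For $z\in B(z_i,\rho_i)$ we have $B_\Om(\Gamma\varphi(z))\supset B(p_i,d_i/10)$, and so $\hat g(\Gamma\varphi(z))\ge(2d_i)^{-n}I_i$. Since the balls $B(z_i,\rho_i)$ are disjoint, \eqref{eq:good event} gives
\[
\int_Ug\circ\Gamma\psi\,dz\le\eta_0^{-1}\sum_id_i^{-m}I_i\le C\sum_i\int_{B(z_i,\rho_i)}\hat g\circ\Gamma\varphi\,dz\le C\int_U\hat g\circ\Gamma\varphi\,dz.
\]
On $Z$ we have $g\circ\Gamma\psi=\hat g\circ\Gamma\varphi$, and (4) follows.
\end{proof}

We now iterate the three lemmas. A sequence $(\sigma_a)_{a\ge0}$ is called \emph{admissible} if $\sigma_0=1$ and $\sigma_{a+1}\in\{\sigma_a,(1-c)\sigma_a\}$ for all $a$.

\begin{proposition}\label{prop:main}
There are constants $\Lambda(\sigma)=\Lambda(n,\sigma)$ with the following property. Let $\mu$ be a finite measure with compact support in a ball $\Om_0$ of radius $1$. Suppose that $\mu$ satisfies \eqref{eq:frostman} with $\theta$ positive and nondecreasing, and that $|\pi_V(\spt\mu)|=0$ for all matrices $V$. Let $(\sigma_a)$ be admissible.

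Then there are open sets $\Om_0\supset\Om_1\supset\dots$ of full $\mu$-measure, with $|\Om_a|\le2^{-a}|\Om_0|$ and $d_{\Om_a}\le2^{-a}$, for which the following holds. Suppose that $g_a\ge0$ are lower semicontinuous integrable functions with
\begin{equation}\label{eq:summable}
\sum_{a=0}^\infty\Lambda(\sigma_a)\theta(2^{1-a})\int_{\Om_a\setminus\Om_{a+2}}g_a\,dx<\infty.
\end{equation}
Then for $\mu$-almost every $x$, writing $P_a:=P_{\Om_a}(x)$, there is a map $\psi\colon P_0\to\R^m$ with
\[
\psi(z_x)=w_x,\qquad\Lip(\psi|_{P_a})\le\sigma_a\ \text{ for all }a,\qquad\sum_{a=0}^\infty\int_{P_a\setminus P_{a+1}}g_a\circ\Gamma\psi\,dz<\infty.
\]
\end{proposition}

\begin{proof}
Given $\Om_a$, obtain $\Om_{a+1}$ by applying Lemma \ref{lem:stopping} to the measure $\mu/\theta(2^{1-a})$, with $\sigma=\sigma_a$ and $\eta=\min\{\eta_1,\eta_0(n,\sigma_a)\}$.

Let $\hat g_a$ be defined from $g_a$ as in Lemma \ref{lem:bending}, with $\Om=\Om_{a+1}$ and $F=\Om_{a+2}$. By \eqref{eq:average},
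\[
\int_{\Om_a}\hat g_a\,dx\le C\int_{\Om_a\setminus\Om_{a+2}}g_a\,dx.
\]
Apply Lemma \ref{lem:approach} to the pair $\Om_a\supset\Om_{a+1}$ and to $f=\hat g_a$, obtaining a function $\kappa_a$. Let $C_a$ be the constant of Lemma \ref{lem:bending}(4) for $\sigma=\sigma_{a+1}$. It is bounded in terms of $n$ and $\sigma_a$. Taking $\eps$ small in Lemma \ref{lem:approach}, we get for a suitable $\Lambda$ that
\[
\int C_a\kappa_a\,d\mu\le\Lambda(\sigma_a)\theta(2^{1-a})\int_{\Om_a\setminus\Om_{a+2}}g_a\,dx+2^{-a}.
\]
So $\mu$-almost every $x$ lies in all the sets $\Om_a$ and satisfies $\sum_aC_a\kappa_a(x)<\infty$. Fix such a point, and let $H_a\subset Q_{\Om_a,\sigma_a}(x)$ be the large sets given by Lemma \ref{lem:approach}.

We choose inductively points $b_a\in H_a$ such that
\begin{equation}\label{eq:free}
(\partial P_a\times\{b_a\})\cap\Om_{a+1}=\emptyset.
\end{equation}
To get $b_0$, apply Lemma \ref{lem:bending} with $\Om=\Om_0$, $F=\Om_1$, $\sigma=1$, $H=H_0$ and $g=0$ to the constant map $w_x$ on a large ball.

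Suppose that $b_a$ has been chosen. Lemma \ref{lem:approach} gives a map $\varphi_a$ on $P_a$ with boundary value $b_a$. We have $(1-4c)\sigma_a\le(1-3c)\sigma_{a+1}$ and $\sigma_a/2\le\sigma_{a+1}$. Together with \eqref{eq:free}, this lets us apply Lemma \ref{lem:bending} to $\varphi_a$ with $\Om=\Om_{a+1}$, $F=\Om_{a+2}$, $\sigma=\sigma_{a+1}$, $H=H_{a+1}$ and $g=g_a$. The resulting map $\psi_a$ equals $b_a$ on $\partial P_a$ and has a constant value $b_{a+1}\in H_{a+1}$ on $\partial P_{a+1}$. Its graph misses $\Om_{a+2}$, so \eqref{eq:free} holds for $a+1$. Moreover,
\[
\Lip\psi_a\le\sigma_a,\qquad\int_{P_a}g_a\circ\Gamma\psi_a\,dz\le C_a\kappa_a(x).
\]

Define $\psi:=\psi_a$ on $P_a\setminus P_{a+1}$, and $\psi(z_x):=w_x$. The pieces agree on their common boundaries, the convex sets $P_a$ shrink to $z_x$, and $b_a\to w_x$. Thus $\psi$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C1}]
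Assume (i). For each $j\in\N$, cover $E$ by balls $B(x_{ji},r_{ji})$ with $\sum_ir_{ji}^m<2^{-j}$. Then
\[
g:=\sum_{j,i}r_{ji}^{-k}\chi_{B(x_{ji},2r_{ji})}
\]
is integrable. If a Lipschitz surface $S$ contains a point $x\in E$, then $\Ha^k(S\cap B(x,r))\ge c_0r^k$ for some $c_0>0$ and all small $r$. So each large $j$ contributes at least $c_0$ to $\int_Sg\,d\Ha^k$. This proves (ii), and (ii) obviously implies (iii).

Suppose now that $\Ha^m(E)>0$, and let $g\ge0$ be an integrable Borel function. We must find a $C^1$ surface meeting $E$ on which $g$ is integrable. Take $\mu$ as in \eqref{eq:frostman} with $\theta\equiv1$. We may assume that it has compact support in a ball $\Om_0$ of radius $1$. If $|\pi_V(\spt\mu)|>0$ for some matrix $V$, then by Fubini's theorem some fiber of $\pi_V$ will do. So assume that all these projections are null.

Let $R_j:=2^{-j}$. Choose $\delta_j$ as in Section \ref{sec:prelim}, so small that $\|M_\tau g-g\|_{L^1}\le2^{-j}$ for all $\tau\le\delta_j$. The functions \eqref{eq:Gj} then satisfy $\sum_j\|G_j-3g\|_{L^1}<\infty$. Hence $\sup_jG_j$ has a lower semicontinuous integrable majorant $G$.

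Choose integers $0=a_0<a_1<\dots$ such that for every $i\ge1$,
\[
\Lambda\big((1-c)^i\big)\int_AG\,dx\le2^{-i}\quad\text{whenever }|A|\le2^{-a_i}|\Om_0|.
\]
Let $\sigma_a:=(1-c)^i$ for $a_i\le a<a_{i+1}$, and take the sets $\Om_a$ from Proposition \ref{prop:main}. Every point lies in at most two of the sets $\Om_a\setminus\Om_{a+2}$. So with $g_a:=G$, the sum in \eqref{eq:summable} is at most
\[
2\sum_{i=0}^\infty\Lambda\big((1-c)^i\big)\int_{\Om_{a_i}}G\,dx<\infty.
\]
We obtain a point $x\in E$ and a graph $\psi$ through $x$ with $\int_{P_0}G\circ\Gamma\psi\,dz<\infty$. The Lipschitz constant of $\psi$ in $B(z_x,r)$ tends to zero with $r$. Thus Lemma \ref{lem:smoothing} applies for suitable $s_j$ and $J$, and it gives the required surface.
\end{proof}

\section{Surfaces with a prescribed modulus of continuity}\label{sec:omega}

In the last proof, the rate at which the slopes tend to zero depended on $g$. We now examine when this is unavoidable.

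Let $E$ be compact and let $\omega$ be a modulus of continuity. Denote by $\mathcal O$ the set of linear isometries $\R^k\to\R^n$, and let $D_j:=\{z\in\R^k:|z|\le1/j,\ z_1\ge0\}$. Let $X_j=X_j(E,\omega)$ consist of the $C^1$ maps $\Phi\colon D_j\to\R^n$ with $\Phi(0)\in E$, $D\Phi(0)\in\mathcal O$, and
\[
|D\Phi(z)-D\Phi(z')|\le\min\{1/2,\ j\omega(|z-z'|)\}
\]
in operator norm. The family $X_j$ is compact in the $C^1$ topology, and its members are $2$-bi-Lipschitz. Suppose that $S$ is a $C^{1,\omega}$ surface and $x\in S\cap E$. An affine change of variables in a graph parametrization gives, for all large $j$, a map $\Phi\in X_j$ with $\Phi(0)=x$ and $\Phi(D_j)\subset S$.

Following \cite{Pre}, but with a fixed normalization, we call $\nu$ a \emph{blow-up} of a measure $\mu$ at $x$ if $\nu$ is a vague limit of the measures $r_i^{-m}\mu(x+r_i\,\cdot\,)$ for some sequence $r_i\to0$.

\begin{proposition}\label{prop:blowup}
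Let $E$ be compact with $\Ha^m(E)<\infty$, and let $\mu:=\Ha^m|_E$. Suppose that at $\mu$-almost every point, some blow-up $\nu$ of $\mu$ dominates a compactly supported measure $\nu'$ none of whose orthogonal projections onto $m$-planes has an $L^2$ density. Then for every $\omega$, all the families $X_j(E,\omega)$ are negligible, and the $C^{1,\omega}$ surfaces meeting $E$ are $1$-exceptional.
\end{proposition}

\begin{proof}
Suppose that some $X_j$ is not negligible, and take $\mathbf P$ and $M$ from Lemma \ref{lem:duality}. Let $\mathbf Q$ be the law of $(\Phi(0),D\Phi(0))$ on $E\times\mathcal O$.

Test \eqref{eq:plan} with a cutoff function that equals $1$ on $B(y,3r)$ and vanishes outside $B(y,4r)$. This gives $\mathbf Q(B(y,r)\times\mathcal O)\le CMr^m$ for $r\le1/j$. So the first marginal of $\mathbf Q$ is absolutely continuous with respect to $\mu$. We can therefore write $d\mathbf Q(y,A)=d\mathbf Q_y(A)\,d\mu(y)$, with finite measures $\mathbf Q_y$ on $\mathcal O$.

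Fix a countable dense subset of $C(\mathcal O)$ containing the constant $1$. Choose a point $x$ at which the hypothesis holds, at which $\mathbf Q_x\ne0$, and which is a $\mu$-Lebesgue point of $y\mapsto\int f\,d\mathbf Q_y$ for every $f$ in this subset. Let $r_i$ be the radii that define $\nu$. The images of $r_i^{-m}\mathbf Q$ under $(y,A)\mapsto((y-x)/r_i,A)$ then converge vaguely to $\nu\otimes\mathbf Q_x$.

Let $0\le g\in C_c(\R^n)$. Apply \eqref{eq:plan} to $g((\cdot-x)/r_i)$, substitute $z=r_i\zeta$, and keep only the part where $|\zeta|\le R$. Uniformly in $\Phi\in X_j$ and in such $\zeta$, we have
\[
\frac{\Phi(r_i\zeta)-x}{r_i}=\frac{\Phi(0)-x}{r_i}+D\Phi(0)\zeta+O\big(jR\,\omega(Rr_i)\big).
\]
Dividing by $r_i^n$, and letting first $i\to\infty$ and then $R\to\infty$, we get
\begin{equation}\label{eq:limit}
\int_{\mathcal O}\int\int_{\{\zeta_1\ge0\}}g(y+A\zeta)\,d\zeta\,d\nu'(y)\,d\mathbf Q_x(A)\le M\|g\|_{L^1}.
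\end{equation}

Let $\phi\ge0$ be a radial function in $C_c(\R^n)$ that equals $1$ on $B(0,2)$. In \eqref{eq:limit}, take
\[
g(y):=\delta^{-n}\int\phi\big((y-y')/\delta\big)\,d\nu'(y').
\]
The resulting integrand is unchanged under $(y,y',\zeta)\mapsto(y',y,-\zeta)$. So extending the integration to all $\zeta\in\R^k$ only doubles the left-hand side. Let $\Pi_A$ be the orthogonal projection onto $(A\R^k)^\perp$. If $|\Pi_A(y-y')|\le\delta$, the integral in $\zeta$ is at least $\delta^{-m}/C$. Thus
\[
\int_{\mathcal O}\delta^{-m}(\nu'\otimes\nu')\big(\{|\Pi_A(y-y')|\le\delta\}\big)\,d\mathbf Q_x(A)\le CM\nu'(\R^n).
\]
By Fatou's lemma, for some $A$ the integrand stays bounded along a sequence $\delta\to0$. Along this sequence, the convolutions of $(\Pi_A)_\#\nu'$ with the normalized characteristic functions of $B(0,\delta/2)$ are bounded in $L^2$. Hence $(\Pi_A)_\#\nu'$ has an $L^2$ density, a contradiction.

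So every $X_j$ is negligible. Take nonnegative $g_{ji}\in C_c(\R^n)$ with $\|g_{ji}\|_{L^1}\le1$ and $\int_{D_j}g_{ji}\circ\Phi\,dz\ge2^i$ for all $\Phi\in X_j$. The integrable function $\sum_{i,j}2^{-i-j}g_{ji}$ then has infinite integral over every $C^{1,\omega}$ surface meeting $E$.
\end{proof}

For self-similar sets this gives a criterion that does not depend on $\omega$.

\begin{theorem}\label{thm:selfsimilar}
Let $E$ be a self-similar set of dimension $m$ satisfying the open set condition, and let $\omega$ be a modulus of continuity. The $C^{1,\omega}$ surfaces meeting $E$ are $1$-exceptional if and only if every orthogonal projection of $E$ onto an $m$-plane has measure zero.
\end{theorem}

\begin{proof}
If some projection of $E$ has positive measure, then by Fubini's theorem its fibers meeting $E$ are not $1$-exceptional.

Conversely, suppose that all the projections are null. By \cite{Hut}, the measure $\mu:=\Ha^m|_E$ is nonzero and satisfies $\mu(B(y,r))\le Cr^m$ for all balls. Every $x\in E$ lies in similar copies $E_i\subset E$ of $E$ with ratios $r_i\to0$. Along a subsequence, the measures $r_i^{-m}\mu(x+r_i\,\cdot\,)$ converge to a blow-up $\nu$, and the isometries taking $E$ onto $(E_i-x)/r_i$ also converge. So $\nu$ dominates an isometric image $\nu'$ of $\mu$. All projections of $\nu'$ onto $m$-planes are nonzero and singular, and Proposition \ref{prop:blowup} applies.
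\end{proof}

\begin{example}\label{ex:rotations}
Since $m<n$, for large $N$ the unit ball contains $N$ disjoint closed balls of radius $r:=N^{-1/m}$. Let $v_i$ be their centers. Choose $O_1,\dots,O_N\in SO(n)$ so as to include the rotation by one radian in each coordinate $2$-plane. These generate a dense subgroup of $SO(n)$. The attractor $E$ of the maps $x\mapsto rO_ix+v_i$ satisfies the open set condition, and $0<\Ha^m(E)<\infty$.

Farkas \cite[Theorem 1.5]{Far}, extending the planar result of Ero\u glu \cite{Ero}, proved the following. If the rotation group of a self-similar set of dimension $t$ has a dense orbit in the Grassmannian of $m$-planes, then the image of the set under any linear map of rank at most $m$ is $\Ha^t$-null. Hence all projections of $E$ onto $m$-planes have measure zero.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:omega}]
Part (a) follows from Theorem \ref{thm:selfsimilar} and Example \ref{ex:rotations}.

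For (b), take $\mu$ as in \eqref{eq:frostman} with $\theta(r)\to0$ as $r\to0$, and with compact support in a ball of radius $1$. As before, we may assume that $|\pi_V(\spt\mu)|=0$ for all $V$, since otherwise the planes meeting $E$ are already not $1$-exceptional. Choose an admissible sequence $\sigma_a\to0$ that decreases so slowly that
\[
\eps_a:=\sup_{a'\ge a}\Lambda(\sigma_{a'})\theta(2^{1-a'})\to0.
\]
Let $\Om_a$ be the sets of Proposition \ref{prop:main}, and fix a compact set $K\subset E\cap\bigcap_a\Om_a$ with $\mu(K)>0$.

On $K$, each $d_{\Om_a}$ has a positive lower bound and is at most $2^{-a}$. So we can choose alternately integers $a_1<a_2<\dots$ with $\eps_{a_j}\le2^{-j}$ and radii with $R_{j+1}\le R_j/2$, such that
\[
P_{\Om_{a_{j+1}}}(x)\subset B(z_x,R_j)\subset B(z_x,2R_j)\subset P_{\Om_{a_j}}(x)\quad\text{for all }x\in K.
\]
Let $\delta_j:=2^{-j}R_j$ and $s_j:=\sigma_{a_j}$, and let $\omega$ be given by Lemma \ref{lem:smoothing}. These choices depend only on $\mu$.

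Now let $g\ge0$ be any integrable Borel function. Take lower semicontinuous majorants $G_j'$ of the functions \eqref{eq:Gj} with $\|G_j'\|_{L^1}\le3\|g\|_{L^1}+1$. Let $g_a$ be the sum of those $G_j'$ for which $a_j\le a<a_{j+2}$. The sum in \eqref{eq:summable} is then at most $2\sum_j\eps_{a_j}\|G_j'\|_{L^1}<\infty$. So Proposition \ref{prop:main} gives a graph $\psi$ through some $x\in K$. The annulus $\Delta_j$ centered at $z_x$ is contained in $P_{a_j}\setminus P_{a_{j+2}}$, and hence
\[
\sum_j\int_{\Delta_j}G_j\circ\Gamma\psi\,dz\le\sum_a\int_{P_a\setminus P_{a+1}}g_a\circ\Gamma\psi\,dz<\infty.
\]
By Lemma \ref{lem:smoothing}, $g$ is integrable on some $C^{1,\omega}$ surface through $x$.
\end{proof}

\begin{remark}
Every $C^1$ surface is locally of class $C^{1,\omega}$ for some $\omega$. Theorems \ref{thm:C1} and \ref{thm:omega}(a) are consistent because no countable collection of moduli serves all $C^1$ surfaces. For a fixed $\omega$ and a general set $E$, we do not have a characterization.
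\end{remark}

\section{An application to Sobolev functions}\label{sec:sobolev}

We finish with the case $k=1$, where surfaces are curves. Recall that the mollifications of $u\in W^{1,1}(\R^n)$ converge to the precise representative $u^*$ outside a set of $\Ha^{n-1}$-measure zero \cite{FZ}.

\begin{corollary}
\begin{enumerate}[{\rm (a)}]
\item If $u\in W^{1,1}(\R^n)$ and $E$ is a Borel set with $\Ha^{n-1}(E)>0$, then $u^*$ is absolutely continuous along some $C^1$ curve meeting $E$.
\item Let $E$ be the set of Example \ref{ex:rotations} with $m=n-1$, and let $\omega$ be a modulus of continuity. There is a continuous $u\in W^{1,1}(\R^n)$ that has infinite variation on every nondegenerate subarc of a $C^{1,\omega}$ curve having an endpoint in $E$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) We use the approximation argument of \cite{Fug}. Take mollifications $u_i$ of $u$ with $\|\nabla u_i-\nabla u\|_{L^1}\le2^{-i}$. They converge to $u^*$ outside a Borel set $N$ with $\Ha^{n-1}(N)=0$. By Theorem \ref{thm:C1}, some integrable $g_N\ge0$ has infinite integral over every $C^1$ curve meeting $N$. By the same theorem, the function
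\[
g_N+|\nabla u_1|+\sum_i|\nabla u_{i+1}-\nabla u_i|
\]
is integrable on some $C^1$ curve meeting $E$. This curve misses $N$. Along it, $u_i\to u^*$ pointwise and the derivatives of $u_i$ converge in $L^1$, which gives the claim.

(b) Consider the Banach space $W^{1,1}(\R^n)\cap C_0(\R^n)$. For $j,M\in\N$, let $\mathcal F_{j,M}$ consist of those $u$ for which $u\circ\Phi$ has variation at most $M$ for some $\Phi\in X_j(E,\omega)$. Since $X_j$ is compact, this set is closed. By Baire's theorem, it is enough to show that its interior is empty.

Let $u\in C_c^\infty(\R^n)$; such functions are dense. The variation of $u\circ\Phi$ is at most some $M_0$ for all $\Phi\in X_j$. Let $\eps>0$ and $M_1>0$. We have seen that $X_j$ is negligible. So there is a nonnegative $g\in C_c^\infty(\R^n)$ with $\|g\|_{L^1}\le\eps$ and $\int_{D_j}g\circ\Phi\,dt\ge M_1$ for all $\Phi\in X_j$. Put
\[
q(x):=\dist(x,\mathbb Z^n)^2,\qquad v_\delta(x):=\delta g(x)q(x/\delta).
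\]
For small $\delta$, the norm of $v_\delta$ is at most $C(n)\eps$.

The function $q$ is periodic and is not constant on any segment. By compactness, its oscillation on every segment of length at least $1/2$ is at least some $c_1(n)>0$. On a parameter interval of length $\delta$, the curve $\Phi/\delta$ is within $j\omega(\delta)$ of such a segment. Summing over consecutive intervals, we find that the variation of $v_\delta\circ\Phi$ is at least $c_1M_1/2$ for small $\delta$, uniformly in $\Phi\in X_j$. If $c_1M_1/2>M+M_0$, then $u+v_\delta\notin\mathcal F_{j,M}$. As $\eps$ was arbitrary, the proof is complete.
\end{proof}

\end{document}
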